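# Complete sedimentation in finite time and eventual regularity for large solutions of the Vlasov–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Vlasov–Navier–Stokes system with gravity, in a bounded container whose walls absorb the particles. For initial data of any size, we prove that every suitable weak solution loses all its particles in finite time and is smooth afterwards. The time needed is at most logarithmic in the size of the data. Earlier results of this kind required small data. The proof combines absorption at the boundary with an energy inequality localized in phase space, which needs no uniform bound on the particle density.

**Contents.** 1. Introduction. 2. Particle trajectories. 3. Preliminary estimates on weak solutions. 4. The work of the Brinkman force at small scales. 5. Bootstrap and complete sedimentation. Appendices A–C.

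## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and let $g>0$. We consider the system

$$\partial_t f+v\cdot\nabla_x f+\operatorname{div}_v\big[f(u-v-ge_3)\big]=0,\qquad (x,v)\in\Omega\times\mathbb R^3,\tag{1.1}$$

$$\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla p=F:=\int_{\mathbb R^3}f\,(v-u)\,dv,\qquad \operatorname{div}u=0,\qquad x\in\Omega.\tag{1.2}$$

It describes a dilute spray with distribution function $f$, falling through a viscous fluid with velocity $u$. The source $F$ is the Brinkman force. The fluid sticks to the walls, and particles that reach them are removed:

$$u=0\ \text{ on }\partial\Omega,\qquad f=0\ \text{ for } x\in\partial\Omega,\ v\cdot n(x)<0,\tag{1.3}$$

where $n$ is the outward normal.

Leray [L] showed that his weak solutions of the Navier–Stokes equations become smooth after a finite time, whatever their size. We ask whether this remains true in the presence of a spray, and whether the spray settles completely. In three dimensions these questions have only been answered for small data. Informally, our answer is the following.

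**Theorem.** *For bounded $f_0$ and arbitrary finite initial mass and energy, every suitable weak solution of (1.1)–(1.3) satisfies $f\equiv0$ after a finite time. From then on, $u$ is smooth.*

The starting point is the mechanism used by Ertzbischoff [E2] to derive a Boussinesq-type system globally in time. Gravity drives the particles to an absorbing wall, and this produces decay. In [E2] the mechanism operates inside a small-data bootstrap. We show that in a bounded container it operates without one.

### 1.1. Formal picture

If $u=0$, every particle hits the wall within a fixed time. The same holds if $\int_t^{t+1}\|u\|_{L^\infty}$ is small for all $t$. This is the exit geometric condition of [GHKM, E1, E2].

For large solutions, the energy decays exponentially (Proposition 3.1), at a rate that may be very slow. Meanwhile friction contracts phase-space volume, and $\|f(t)\|_{L^\infty}$ may grow like $e^{3t}$. A cloud of mass $m$ and radius $r$ moving at unit speed drags the fluid at a speed of order $\min(1,m/r)$, however small $m$ is. Small energy therefore does not make $u$ small where the particles are. We must show that ever lighter and denser clouds cannot keep one another aloft.

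### 1.2. Definitions and notations

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\mathbb P$ for the Leray projection onto $L^2_\sigma$, and $A$ for the Stokes operator. Functions on $\Omega$ are extended by zero. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $\Omega$ and $g$. After a translation, $x_3>0$ on $\Omega$. We fix $d$ such that $|x|\le d$ and $|x-x'|\le d$ for $x,x'\in\Omega$.

Set $\langle v\rangle=(1+|v|^2)^{1/2}$, $\rho=\int f\,dv$ and $M_k=\iint\langle v\rangle^kf\,dx\,dv$. We use the classical inequality

$$\Big\|\int|v|^\ell f\,dv\Big\|_{\frac{k+3}{\ell+3}}\lesssim\|f\|_{L^\infty}^{\frac{k-\ell}{k+3}}M_k^{\frac{\ell+3}{k+3}},\qquad 0\le \ell\le k\le 6.\tag{1.4}$$

**Definition 1.1 (Initial data).** A pair $(u_0,f_0)$ is admissible if $u_0\in L^2_\sigma$, $f_0\ge0$ and

$$\Lambda_0:=2+\|u_0\|_2^2+\|f_0\|_{L^\infty}+\iint\langle v\rangle^2f_0\,dx\,dv<\infty .$$

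**Definition 1.2 (Weak solutions).** A weak solution is a pair $(u,f)$ with

$$u\in C_w(\mathbb R_+;L^2_\sigma)\cap L^2_{\rm loc}(\mathbb R_+;H^1_0),\qquad f\ge0,\qquad \|f\|_{L^\infty_{x,v}}+M_2\in L^\infty_{\rm loc}(\mathbb R_+),$$

which has the following properties.

- Equation (1.1) holds, with datum $f_0$, against test functions in $C_c^\infty(\mathbb R_+\times\overline\Omega\times\mathbb R^3)$ that vanish where $x\in\partial\Omega$ and $v\cdot n\ge0$.
- Equation (1.2) holds, with datum $u_0$, against divergence-free test functions.
- For almost every $s\ge0$, including $s=0$, and every $t\ge s$,

$$\tfrac12\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\le\tfrac12\|u(s)\|_2^2+\int_s^t\!\!\int_\Omega F\cdot u.\tag{1.5}$$

By (1.4), $\rho\in L^\infty_{\rm loc}L^{5/3}$. Hence $\iint|u-v|^2f$ is locally integrable in time. Moreover

$$\|F\|_{5/4}^2\le\|\rho\|_{5/3}\iint|u-v|^2f,\tag{1.6}$$

so the last term of (1.5) is well defined.

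**Definition 1.3 (Suitable weak solutions).** A weak solution is suitable if (1.2) holds in distributions with a pressure $p\in L^{3/2}_{\rm loc}((0,\infty)\times\overline\Omega)$, and if for all $0\le\phi\in C_c^\infty((0,\infty)\times\mathbb R^3)$,

$$\iint\phi|\nabla u|^2\le\iint\frac{|u|^2}2(\partial_t\phi+\Delta\phi)+\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\phi+\phi\,F\cdot u.\tag{1.7}$$

This is the local energy inequality of Caffarelli, Kohn and Nirenberg [CKN], imposed up to the boundary.

### 1.3. Main results

**Theorem 1.4.** *There is $C=C(\Omega,g)$ with the following property. Let $(u,f)$ be any suitable weak solution with admissible data, and set $T_*=C\log\Lambda_0$. Then*

$$f(t)=0\qquad\text{for all }t\ge T_*.$$

*Moreover $u\in C^\infty([T_*,\infty)\times\overline\Omega)$, and $\|u(t)\|_{C^k(\overline\Omega)}\le C_ke^{-c(t-T_*)}$ for all $k\in\mathbb N$ and $t\ge T_*$.*

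**Proposition 1.5.** *Every admissible pair $(u_0,f_0)$ is the initial datum of a suitable weak solution.*

**Remark 1.6.**

1. We assume no smallness, no compact support and no velocity moment beyond the energy. Uniqueness is not known, and $T_*$ is common to all suitable solutions.
2. Any $g>0$ is allowed, but $g=0$ is not. Without gravity, any prescribed fraction of the mass can remain in $\Omega$ forever [EHKM].
3. Suitability is used only in Lemma 3.3. We do not know whether Theorem 1.4 holds without it. We also do not treat the half-space, where our argument lacks the initial exponential decay.

### 1.4. Earlier work on the large-time behavior

- Choi and Kwon [CK] proved relaxation on the torus, conditionally on a uniform bound on $\rho$. For small data the condition was removed by Han-Kwan, Moussa and Moyano [HKMM] on $\mathbb T^3$, and by Han-Kwan [HK] and Danchin [Da] on $\mathbb R^3$. The recent monograph [BEHK] treats rough perturbations of monokinetic states.
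- For absorbing walls, weak solutions were constructed in [BGM]. The exit geometric condition was introduced by Glass, Han-Kwan and Moussa [GHKM] to study small flows in a two-dimensional pipe.
- The two closest results both concern small data. Ertzbischoff, Han-Kwan and Moussa [EHKM] treat bounded domains with $g=0$ and give examples of total absorption. Ertzbischoff [E1] treats the half-space with gravity and obtains finite-time absorption for compactly supported $f_0$.
- For large data, Danchin and Shou [DS] proved algebraic relaxation on the two-dimensional torus. With a Fokker–Planck term, convergence to equilibrium of large periodic solutions is shown in [VFP], and suitable weak solutions are studied in [DSWY].

To our knowledge, eventual regularity of large three-dimensional weak solutions of the Vlasov–Navier–Stokes system was not known in any geometry.

### 1.5. Strategy of proof

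**An exit inequality.** Let $a=u-v$ be the drag. We construct a function $h(x,v)\simeq\langle v\rangle^2$ such that, along trajectories,

$$\dot h+c\,h^{3/2}\le a\cdot u .$$

It contains the potential energy, as in [E2], and a multiplier in the spirit of the moment lemmas of Lions and Perthame [LP]. Without the right-hand side, every particle would leave within a fixed time.

**Localization in phase space.** Integrated against $f$, the term $a\cdot u$ is minus the work done on the fluid. This work is nonnegative if the fluid starts from rest. We need the same sign after inserting a weight $\theta(t,x,v)$, which expresses that particles cannot hand their energy to a selected few.

We cover the dense part of the spray by small parabolic cylinders. In each of them the work is almost nonnegative, by an induction on scales inspired by [CKN]. In most of them the particles have nearly the same velocity, because particles with different velocities stay close only briefly. This last observation goes back to Pfaffelmoser [P] and Schaeffer [Sc] for the Vlasov–Poisson system. The weight $\theta$ is then nearly constant on each cylinder. The sup norm of $f$ enters the estimates only through its logarithm.

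**Return to the exit geometric condition.** The particle energy now decays like $e^{-ct^2}$, which beats the growth $e^{3t}$. The fluid velocity becomes regular and small, and the remaining particles fall out.

### 1.6. Outline of the paper

Section 2 deals with trajectories. Section 3 contains the energy estimates. The localized inequality is proved in Section 4, and Theorem 1.4 in Section 5. The appendices recall facts on strong solutions, prove a bound on the Stokes kernel, and prove Proposition 1.5.

## 2. Particle trajectories

### 2.1. Lagrangian representation

Let $(u,f)$ be a weak solution. The field $(v,u-v-ge_3)$ has Sobolev regularity and divergence $-3$. It satisfies the growth condition of [DL], because $u\in L^3_{\rm loc}(\mathbb R_+;L^3)$. It therefore has a flow $(X,V)(t)$, defined for almost every initial point $\xi\in\Omega\times\mathbb R^3$, which multiplies volumes by $e^{-3t}$ and solves

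$$\dot X=V,\qquad\dot V=a-ge_3,\qquad a(t,x,v):=u(t,x)-v.$$

Let $\tau(\xi)$ be the first time at which $X\notin\Omega$, and let $d\eta=f_0\,d\xi$. Then

$$\iint\varphi\,f(t)\,dx\,dv=\int_{\{\tau>t\}}\varphi(X(t),V(t))\,d\eta.\tag{2.1}$$

Indeed, the right-hand side defines a bounded weak solution of (1.1) with absorption, since $V\cdot n\ge0$ at the exit time. Such solutions are unique for fields in $L^1_{\rm loc}W^{1,1}(\Omega)$; see [EHKM, Appendix] and [M]. We use (2.1) to define $f(t)$ for every $t$. In particular $M_0$ is nonincreasing, and $\|f(t)\|_{L^\infty}\le e^{3(t-s)}\|f(s)\|_{L^\infty}$ for $s\le t$.

We also note that

$$\frac d{dt}(X+V)=u(t,X)-ge_3.\tag{2.2}$$

If $\tau>t\ge1$, the mean of $V$ over $[t-1,t]$ has norm at most $d$. So (2.2) gives, with $C_1=2d+g$,

$$\sup_{[t-1,t]}|V|\le C_1+\int_{t-1}^t|u(s,X(s))|\,ds.\tag{2.3}$$

### 2.2. A quantitative exit condition

For a small $\lambda>0$, set

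$$h(x,v)=1+\tfrac12|v+2ge_3|^2+gx_3-\lambda\langle v\rangle\,x\cdot v,\qquad m(t)=\iint hf(t)\,dx\,dv.$$

**Lemma 2.1.** *There are $\lambda,c_0,C_0>0$ such that $h\simeq\langle v\rangle^2$ on $\Omega\times\mathbb R^3$ and, along almost every trajectory up to its exit time,*

$$\dot h+c_0\big(h^{3/2}+|a|^2\big)\le a\cdot u,\tag{2.4}$$

$$\dot h+c_0h^{3/2}\le b:=\min\big\{a\cdot u,\ C_0\langle v\rangle(\langle v\rangle+|a|)\big\}.\tag{2.5}$$

*Moreover $|b|^{6/5}\lesssim\langle v\rangle^3+|a|^2$.*

*Proof.* The equivalence $h\simeq\langle v\rangle^2$ is clear for small $\lambda$. Since $u=a+V$, we have

$$\frac d{dt}\Big(\tfrac12|V+2ge_3|^2+gX_3\Big)=a\cdot V+2ga_3-2g^2=a\cdot u-|\dot V|^2-g^2.\tag{2.6}$$

We also have

$$\frac d{dt}\big(\langle V\rangle X\cdot V\big)\ge\langle V\rangle|V|^2-2d\langle V\rangle|\dot V|.\tag{2.7}$$

Use $2\lambda d\langle V\rangle|\dot V|\le\frac12|\dot V|^2+2\lambda^2d^2\langle V\rangle^2$. For small $\lambda$ we obtain

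$$\dot h\le a\cdot u-\tfrac12\big(g^2+|\dot V|^2+\lambda\langle V\rangle|V|^2\big),$$

which implies (2.4). The middle expression in (2.6), together with (2.7), gives

$$\dot h+\lambda\langle V\rangle|V|^2\lesssim\langle V\rangle(1+|a|).$$

This yields (2.5) after decreasing $c_0$. Finally $a\cdot u\ge-|v||a|$, so $|b|\lesssim\langle v\rangle(\langle v\rangle+|a|)$, and Young's inequality gives the last claim. ∎

Integrating (2.4) up to the exit time, and then against $\eta$, gives for all $s\le t$

$$m(t)+c_0\int_s^t\!\!\iint\big(h^{3/2}+|a|^2\big)f\le m(s)-\int_s^t\!\!\int_\Omega F\cdot u.\tag{2.8}$$

Next let $\beta(t)=4c_0^{-2}(t-2)^{-2}$ for $t>2$, and $\beta(t)=+\infty$ for $t\le2$. Thus $\dot\beta=-c_0\beta^{3/2}$ for $t>2$. Fix once and for all $T\ge4$ such that $\beta(T-1)\le\frac12\inf h$. Define

$$\Phi(\sigma)=\int_0^{\sigma_+}\min(s,1)\,ds,\qquad\chi(t)=\min\big(1,(T-t)_+\big),\qquad\theta=\chi(t)\,\Phi'\big(h(x,v)-\beta(t)\big).$$

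The weight $\theta$ takes values in $[0,1]$ and vanishes for $t\notin(2,T)$. For $K\ge1$,

$$\theta\ \text{ is Lipschitz on }\ \mathbb R\times\Omega\times\{|v|\le K\},\ \text{ with constant}\ \lesssim K^3.\tag{2.9}$$

Indeed, on this set $h\le CK^2$. We may therefore replace $\beta$ by $\min(\beta,CK^2)$, whose derivative is $O(K^3)$.

**Lemma 2.2.** *For every $t_0\ge0$, after translating time so that $t_0=0$,*

$$\int_{T-1}^Tm(t)\,dt\lesssim\iiint\theta\,b\,f\,dt\,dx\,dv.$$

*Proof.* We have $\beta<h$ wherever $\theta>0$. So (2.5) gives, along trajectories,

$$\frac d{dt}\big[\chi\,\Phi(h-\beta)\big]\le\chi'\,\Phi(h-\beta)+\theta\,b.$$

The bracket is nonnegative and vanishes for $t$ close to $2$. Integrate over $[2,\min(T,\tau)]$, then against $\eta$. On $(T-1,T)$ we have $\chi'=-1$ and $\Phi(h-\beta)\gtrsim h$. Elsewhere $\chi'=0$. ∎

### 2.3. Close encounters

**Lemma 2.3.** *Let $K\ge1$, $0<\delta\le1$ and $r>0$. Let $X,X'$ be two curves on an interval of length at most $T+1$. Suppose that their velocities $V,V'$ are $\frac12$-Hölder with constant $K$. Then*

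$$\big|\{t:\ |X-X'|\le9r,\ |V-V'|\ge\delta/2\}\big|\lesssim K^2\delta^{-3}r.$$

*Proof.* Split the interval into $O(K^2\delta^{-2})$ pieces of length at most $(\delta/8K)^2$. On each piece $V-V'$ varies by at most $\delta/4$. If a piece meets the set in question, there is a unit vector $e$ with $e\cdot(V-V')\ge\delta/4$ on the whole piece. There, $e\cdot(X-X')$ stays in $[-9r,9r]$ for a time at most $72r/\delta$. ∎

## 3. Preliminary estimates on weak solutions

### 3.1. Exponential decay

Set

$$\mathcal E=\tfrac12\|u\|_2^2+m,\qquad\mathcal D=\|\nabla u\|_2^2+\iint\big(\langle v\rangle^3+|a|^2\big)f .$$

**Proposition 3.1.** *Every weak solution satisfies $\mathcal E(t)+\int_t^\infty\mathcal D\lesssim\Lambda_0e^{-ct}$ for all $t\ge0$.*

*Proof.* Adding (1.5) and (2.8) gives $\mathcal E(t)+c\int_s^t\mathcal D\le\mathcal E(s)$ for almost every $s$, including $s=0$. By Poincaré's inequality, $\mathcal E\lesssim\mathcal D$. Hence $I(s)=\int_s^\infty\mathcal D$ satisfies $I\lesssim-I'$ almost everywhere, and $I(s)\lesssim\Lambda_0e^{-cs}$. For $t\ge1$ we have $\mathcal E(t)\le\int_{t-1}^t\mathcal E\lesssim I(t-1)$. For $t\le 1$ we have $\mathcal E(t)\le\mathcal E(0)$. ∎

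Let $t_*=C_*\log\Lambda_0$. The constant $C_*$ will be enlarged finitely many times, and no implicit constant depends on it. There is $c_1>0$ such that, for $C_*$ large and $t\ge t_*$,

$$\mathcal E(t)+\int_t^\infty\mathcal D\le e^{-c_1t},\qquad\|f(t)\|_{L^\infty}\le e^{4t}\le m(t)^{-\gamma},\qquad\gamma:=\max(1,4/c_1).\tag{3.1}$$

Call $t\ge t_*$ a **good time** if (1.5) holds starting from $t$ and $\|\nabla u(t)\|_2^2\le2e^{-c_1(t-1)}$. By (3.1), the good times have measure at least $\frac12$ in every unit interval contained in $[t_*,\infty)$.

### 3.2. Restarting at a good time

The fluid energy is not expected to decay faster than exponentially. We therefore separate it from the energy of the particles. Fix a good time, translate it to $0$, and write

$$\varepsilon=m(0),\qquad\kappa=\|\nabla u(0)\|_2.$$

Both are as small as we wish if $C_*$ is large. Let $U$ be the solution of the unforced Navier–Stokes equations with $U(0)=u(0)$, and let $P$ be its pressure. By Theorem A.1,

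$$\|\nabla U\|_{L^\infty L^2}+\|U\|_{L^2L^\infty}\lesssim\kappa,\qquad\sup_{t\ge1}\|U(t)\|_{W^{1,\infty}}\lesssim1.\tag{3.2}$$

The difference $w=u-U$ vanishes at $t=0$ and solves

$$\partial_tw-\Delta w+\nabla\pi=H:=F-N,\qquad N:=(u\cdot\nabla)w+(w\cdot\nabla)U,\qquad \pi=p-P.\tag{3.3}$$

**Lemma 3.2.** *We have*

$$\sup_{t\ge0}\big(\|w(t)\|_2^2+m(t)\big)+\int_0^\infty\Big(\|\nabla w\|_2^2+\iint(\langle v\rangle^3+|a|^2)f\Big)dt\lesssim\varepsilon.\tag{3.4}$$

*Proof.* The usual weak–strong computation, starting from (1.5), gives

$$\tfrac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\le\int_0^t\!\!\int_\Omega F\cdot w-(w\cdot\nabla U)\cdot w .$$

The last term is bounded by $\int_0^t\|\nabla U\|_2\|w\|_4^2\lesssim\kappa\int_0^t\|\nabla w\|_2^2$ and is absorbed. Now add (2.8). The remaining source term is $-\iint F\cdot U$. Since $M_0(t)\lesssim\varepsilon$,

$$\int_0^t\!\!\int_\Omega|F||U|\lesssim\kappa\,\varepsilon^{1/2}\Big(\int_0^t\!\!\iint|a|^2f\Big)^{1/2}.$$

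Young's inequality concludes the proof. ∎

### 3.3. A local energy inequality without pressure

We work on $(0,T+1)\times\Omega$ and write

$$SH(t)=\int_0^te^{-(t-s)A}\,\mathbb PH(s)\,ds.$$

By (1.6) and the energy bounds, $H\in L^{5/4}_{t,x}$. Duhamel's formula gives $w=SH$. By Lemma B.1, the kernel $G$ of $e^{-sA}\mathbb P$ satisfies

$$|G(s,x,x')|\lesssim s^{-1/4}\big(|x-x'|+\sqrt s\big)^{-5/2},\qquad0<s\le T+1.\tag{3.5}$$

Introduce

$$k(s,x)=|s|^{-1/4}\big(|x|+\sqrt{|s|}\big)^{-3/2},\qquad\|k(s)\|_{L^q(\mathbb R^3)}=C_q|s|^{-1+\frac3{2q}}\quad(2<q\le\infty).\tag{3.6}$$

The set $\{k>1\}$ has finite measure. By parabolic scaling, $k$ belongs to weak $L^{5/2}(\mathbb R^4)$. The weak Young inequality then gives

$$\|k*\varphi\|_{L^5(\mathbb R^4)}\lesssim\|\varphi\|_{L^{5/4}(\mathbb R^4)}.\tag{3.7}$$

For $\psi\in C_c^\infty((1,T+1)\times\mathbb R^3)$, set $W=S(\psi H)$ and $Z=\psi w-W$. With $z=(t,x)$ and $z'=(t',x')$,

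$$Z(z)=\int_0^t\!\!\int_\Omega\big(\psi(z)-\psi(z')\big)\,G(t-t',x,x')\,H(z')\,dz'.\tag{3.8}$$

By (3.5) and (3.7), the map $H\mapsto Z$ is bounded from $L^{5/4}_{t,x}$ to $L^5_{t,x}$.

**Lemma 3.3.** *If the solution is suitable, then for almost every $s\in(0,T+1)$,*

$$\tfrac12\|W(s)\|_2^2\le\int_0^s\!\!\int_\Omega\psi^2F\cdot w+\iint\Big(|\psi||\nabla\psi||u||w|^2+\psi^2|\nabla U||w|^2+|\psi||H||Z|\Big).\tag{3.9}$$

*Proof.* Let $\zeta(t)\ge0$ be smooth and nonincreasing, with $\zeta(T+1)=0$. Put $\phi=\zeta\psi^2$ and

$$\mathcal L(w,\pi)=\iint\phi|\nabla w|^2-\tfrac12|w|^2(\partial_t\phi+\Delta\phi)-\pi\,w\cdot\nabla\phi.$$

The pair $(U,P)$ is smooth on the support of $\phi$. Add (1.7) to the local energy equality of $U$. Then subtract the equation of $u$ tested with $\phi U$, and the equation of $U$ tested with $\phi u$. This gives

$$\mathcal L(w,\pi)\le\iint\phi\,F\cdot w+\tfrac12|w|^2\,u\cdot\nabla\phi-\phi\,(w\cdot\nabla U)\cdot w.\tag{3.10}$$

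We now bound $\mathcal L$ from below. Extend $w$ and $H$ by zero to $t<0$. Let $w_n,\pi_n,H_n$ be time mollifications, with kernels supported in $(0,1/n)$. Then $w_n=SH_n$, and $H_n$ is smooth in time with values in $L^{5/4}\subset H^{-1}$. By (3.3), $\nabla\pi_n(t)\in H^{-1}$, so $\pi_n(t)\in L^2$. We may thus test the mollified equation with $\phi w_n$.

Write $W_n=S(\psi H_n)$ and $Z_n=\psi w_n-W_n$. The energy equality for $W_n$ yields

$$\mathcal L(w_n,\pi_n)=\iint\zeta\,\psi H_n\cdot(W_n+Z_n)\ge\tfrac12\int|\zeta'|\,\|W_n\|_2^2\,dt+\iint\zeta\,\psi H_n\cdot Z_n.$$

As $n\to\infty$, we have $w_n\to w$ in $L^2H^1\cap L^3_{t,x}$, and $\pi_n\to\pi$ in $L^{3/2}$ on the support of $\phi$. Also $H_n\to H$ in $L^{5/4}_{t,x}$, so $Z_n\to Z$ in $L^5_{t,x}$ and $W_n\to W$ in $L^2_{t,x}$. The inequality therefore passes to the limit. Combine it with (3.10), and let $\zeta$ tend to $\mathbf 1_{t<s}$. ∎

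## 4. The work of the Brinkman force at small scales

From now on the solution is suitable. We keep the setting of Subsection 3.2 and assume $\varepsilon>0$. The goal of this section is the following estimate.

**Proposition 4.1.** *If $C_*$ is large enough, then*

$$\iiint\theta\,b\,f\,dt\,dx\,dv\lesssim\big(\varepsilon^{1/150}+\kappa\big)\,\varepsilon.$$

A *dyadic* number means an integer power of $2$. Let $r_0$ be the largest dyadic number not exceeding $\varepsilon^{5\gamma+5}$, and set

$$\delta=\varepsilon^{1/10},\qquad L=|\log r_0|\lesssim|\log\varepsilon|.$$

We use the smallness of $\varepsilon$ without further comment. The bound on $\|f\|_{L^\infty}$ enters only through the following consequence of (1.4), (1.6), (3.1) and (3.4):

$$\sup_{0\le t\le T+1}\|\rho(t)\|_{5/3}+\|F\|_{L^2(0,T+1;L^{5/4})}\lesssim\varepsilon^{-\gamma}.\tag{4.1}$$

For $z=(t,x)$, let $Q_R(z)=(t-R^2,t+R^2)\times B(x,R)$. These are the balls of the metric $\max(|x-x'|,|t-t'|^{1/2})$. We say that $\psi\in C_c^\infty(Q_R(z))$ is *adapted* to $Q_R(z)$ if $|\psi|+R|\nabla\psi|+R^2|\partial_t\psi|$ is bounded by a fixed large numerical constant.

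Finally, define a measure on $\mathbb R^4$, supported in $\mathbb R_+\times\overline\Omega$, by

$$d\nu=\Big(|\nabla w|^2+\int\big(\langle v\rangle^2+|a|^2\big)f\,dv\Big)\,dx\,dt.$$

By (3.4), $\nu(\mathbb R^4)\lesssim\varepsilon$.

### 4.1. Estimates on one cylinder

**Lemma 4.2.** *Let $z=(t,x)\in[2,T]\times\Omega$, and let $r\in[r_0,\delta^2]$ be dyadic. Assume that*

$$\nu(Q_R(z))\le\delta R^3\qquad\text{for all dyadic }R\ge r.\tag{4.2}$$

*Then:*

*(i) $\displaystyle\int_{B(x,r)}|w(s)|^2\lesssim\delta r^3$ whenever $|s-t|<r^2$;*

*(ii) $\displaystyle\iint\psi^2F\cdot w\ge-CL\delta^2r^3$ for every $\psi$ adapted to $Q_{2r}(z)$.*

*Proof.* Write $Q_R=Q_R(z)$, $B_R=B(x,R)$ and

$$Y(R)=\sup_{|s-t|<R^2}\int_{B_R}|w(s)|^2.$$

Since $w$ is weakly continuous, this equals the essential supremum. By (3.4), $Y(R)\le R^3$ for $R\ge\delta^2$.

We argue by downward induction. Let $R\in[r,\delta^2]$ be dyadic, and assume that $Y(R')\le R'^3$ for all dyadic $R'\ge2R$. Let $\psi$ be adapted to $Q_{2R}$.

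*Step 1: the sources.* Put $J=|F|+|N|$. We claim that

$$\|J\|_{L^2_tL^1_x(Q_{R'})}\lesssim\delta R'^2\qquad\text{for all dyadic }R'\ge2R.\tag{4.3}$$

By (3.2) and (3.4), $\|J\|_{L^2(\mathbb R_+;L^1)}\lesssim\varepsilon^{1/2}=\delta^5$. This settles the case $R'\ge\delta$.

Let $R'\le\delta$ and $|s-t|<R'^2$. Consider a particle located in $B_{R'}$ at time $s$. During $[s-R'^2,s]$, it either stays in $B_{2R'}$ or crosses the annulus $B_{2R'}\setminus B_{R'}$. In the second case $\int|V|^2\ge1$ along the crossing, by Cauchy–Schwarz. In both cases the integral of $\langle V\rangle^2$ over the time spent in $Q_{2R'}$ is at least $R'^2$. Hence

$$\int_{B_{R'}}\rho(s)\le R'^{-2}\,\nu(Q_{2R'})\le8\delta R'.$$

By Cauchy–Schwarz and (4.2),

$$\|F\|_{L^2L^1(Q_{R'})}\lesssim(\delta R')^{1/2}(\delta R'^3)^{1/2}=\delta R'^2.$$

The induction hypothesis and (3.2) bound $u$ and $w$ by $CR'^{3/2}$ in $L^\infty L^2(Q_{R'})$. So $\|N\|_{L^2L^1(Q_{R'})}\lesssim R'^3\le\delta R'^2$, and (4.3) follows.

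The parabolic Sobolev inequality $\|w\|^2_{L^{10/3}(Q_{4R})}\lesssim Y(4R)+\|\nabla w\|^2_{L^2(Q_{4R})}$ also gives

$$\|w\|_{L^{10/3}(Q_{4R})}+\|u\|_{L^{10/3}(Q_{4R})}\lesssim R^{3/2},\qquad\|N\|_{L^{5/4}(Q_{4R})}\lesssim R^3.\tag{4.4}$$

*Step 2: distant sources.* In (3.8), write $Z=Z_{\rm near}+Z_{\rm far}$ according to whether $z'$ belongs to $Q_{4R}$ or not. We evaluate both terms on $Q_{2R}$.

If $R'\ge4R$ is dyadic and $z'\in Q_{2R'}\setminus Q_{R'}$, the parabolic distance from $z'$ to $Q_{2R}$ is at least $R'/2$. By (3.5) and (4.3), this shell contributes at most

$$CR'^{-5/2}\Big(\int_0^{8R'^2}s^{-1/2}\,ds\Big)^{1/2}\delta R'^2\lesssim\delta.$$

Only $O(L)$ shells meet $(0,T+1)\times\Omega$. Therefore

$$\|Z_{\rm far}\|_{L^\infty(Q_{2R})}\lesssim L\delta,\qquad\iint_{Q_{2R}}|H||Z_{\rm far}|\lesssim L\delta^2R^3.\tag{4.5}$$

*Step 3: nearby sources.* Since $\psi$ is adapted, it is Lipschitz for the parabolic metric, with constant $O(1/R)$. Hence

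$$|Z_{\rm near}|\lesssim R^{-1}\,k*(\mathbf 1_{Q_{4R}}J).$$

Use Hölder's inequality on $B_R$, then (3.6) with $q=5/2$. For $|s-t|<R^2$ this gives

$$\|Z_{\rm near}(s)\|_{L^2(B_R)}\lesssim R^{3/10}R^{-1}\Big(\int_0^{32R^2}\sigma^{-4/5}\,d\sigma\Big)^{1/2}\delta R^2\lesssim\delta R^{3/2}.\tag{4.6}$$

Next consider the symmetric form

$$\mathcal B(\varphi_1,\varphi_2)=\int_{Q_{4R}}\int_{Q_{4R}}k(z_1-z_2)\,\varphi_1(z_1)\,\varphi_2(z_2)\,dz_1\,dz_2.$$

We have $\mathcal B(J,J)\le2\mathcal B(|F|,J)+\mathcal B(|N|,|N|)$. By (3.7) and (4.4), the last term is $O(R^6)$.

For the first term, apply (3.6) with $q=\infty$ when $|t_1-t_2|>r_0^{10}$, and with $q=5$ otherwise. Young's inequality in time, (4.1) and (4.3) give

$$\mathcal B(|F|,J)\lesssim\Big(L\,\|F\|_{L^2L^1(Q_{4R})}+r_0^3\,\varepsilon^{-\gamma}\Big)\|J\|_{L^2L^1(Q_{4R})}\lesssim L\delta^2R^4.$$

Here we used $r_0\varepsilon^{-\gamma}\le\delta$ and $r_0\le R$. Since $R\le\delta^2$, we obtain

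$$\iint_{Q_{2R}}|H||Z_{\rm near}|\lesssim R^{-1}\mathcal B(J,J)\lesssim L\delta^2R^3.\tag{4.7}$$

*Step 4: conclusion.* By (4.4), Hölder's inequality and (3.2),

$$\iint|\psi||\nabla\psi||u||w|^2+\psi^2|\nabla U||w|^2\lesssim R^{-1}R^{1/2}R^{9/2}+R^5\lesssim\delta^2R^3.$$

Together with (4.5) and (4.7), Lemma 3.3 now reads, for almost every $s$,

$$\tfrac12\|W(s)\|_2^2\le\int_0^s\!\!\int_\Omega\psi^2F\cdot w+CL\delta^2R^3.\tag{4.8}$$

Since $w=a+v-U$, we have on $Q_{2R}$

$$F\cdot w=-\int a\cdot(a+v-U)\,f\,dv\le\tfrac14\int|v-U|^2f\,dv\lesssim\int\langle v\rangle^2f\,dv.$$

So $\|W(s)\|_2^2\lesssim\delta R^3$, by (4.2).

Choose $\psi=1$ on $Q_R$, so that $w=W+Z$ there. Then (4.5) and (4.6) give

$$Y(R)\lesssim(\delta+L^2\delta^2)R^3\lesssim\delta R^3.$$

In particular $Y(R)\le R^3$, which closes the induction. The case $R=r$ gives (i). Statement (ii) is (4.8) with $R=r$ and $s$ beyond the support of $\psi$. ∎

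### 4.2. Dense and dilute regions

Call $z\in[2,T]\times\Omega$ **dilute** if (4.2) holds with $r=r_0$, and **dense** otherwise. Let $\mathcal O$ be the set of dilute points.

**Lemma 4.3.** *We have $\iint_{\mathcal O}\rho|u|^2\lesssim(\delta+\kappa^2)\,\varepsilon$.*

*Proof.* Let $\bar w(t,x)$ be the mean of $w(t)$ over $B(x,r_0)$. By Lemma 4.2(i), $|\bar w|^2\lesssim\delta$ on $\mathcal O$.

We have $\|w-\bar w\|_2\lesssim r_0\|\nabla w\|_2$ and $\|w-\bar w\|_6\lesssim\|\nabla w\|_2$. Interpolation and (4.1) then give

$$\int\rho|w-\bar w|^2\,dx\le\|\rho\|_{5/3}\|w-\bar w\|_5^2\lesssim\varepsilon^{-\gamma}r_0^{1/5}\|\nabla w\|_2^2\le\varepsilon\|\nabla w\|_2^2.$$

Write $u=\bar w+(w-\bar w)+U$, and use (3.2) and (3.4). ∎

For a dense point $z$, let $r(z)\ge r_0$ be the largest dyadic number such that $\nu(Q_{r(z)}(z))>\delta\,r(z)^3$. Then $r(z)\lesssim(\varepsilon/\delta)^{1/3}=\delta^3$.

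Apply the Vitali selection to the cylinders $Q_{r(z)}(z)$, from the largest radius to the smallest. We obtain finitely many disjoint cylinders $Q_{r_i}(z_i)$, with $r_1\ge r_2\ge\cdots$, such that the $Q_{2r_i}(z_i)$ cover the dense points. They satisfy

$$\sum_ir_i^3\le\frac{\nu(\mathbb R^4)}\delta\lesssim\frac\varepsilon\delta.\tag{4.9}$$

There are $O(L)$ different radii. For each radius, the enlarged cylinders $Q_{4r_i}(z_i)$ have bounded overlap.

Let $\alpha_i\in C_c^\infty(Q_{4r_i}(z_i))$ be a rescaled copy of a fixed function, with values in $[0,\pi/2]$ and equal to $\pi/2$ on $Q_{2r_i}(z_i)$. Set

$$\psi_i=\sin\alpha_i\prod_{j<i}\cos\alpha_j,\qquad\text{so that}\qquad\sum_i\psi_i^2=1-\prod_i\cos^2\alpha_i.$$

This sum lies in $[0,1]$ and equals $1$ at every dense point.

The derivatives of $\psi_i$ involve only cylinders of radius at least $r_i$. Bounded overlap and a geometric sum over the radii show that $\psi_i$ is adapted to $Q_{4r_i}(z_i)$. By the maximality of $r_i$, Lemma 4.2 applies at $z_i$ with $r=2r_i$. It gives

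$$\iiint\psi_i^2\,a\cdot w\,f=-\iint\psi_i^2F\cdot w\le CL\delta^2r_i^3.\tag{4.10}$$

### 4.3. Velocities in the dense region

**Lemma 4.4.** *There are numbers $\theta_i\in[0,1]$ such that*

$$\sum_i\iiint\psi_i^2\,|\theta-\theta_i|\,f\lesssim\delta^{2/5}\varepsilon.$$

*Proof.* Restrict $\eta$ to the particles still present at time $0$. Its mass is then $O(\varepsilon)$. Let $\mu=dt\,d\eta$ on the set $\{(t,\xi):1<t<\min(\tau,T+1)\}$. We evaluate $\theta$ and $\psi_i$ along trajectories, and define

$$\Gamma(\xi)^2=\langle V(0)\rangle^2+\int_0^{\min(\tau,T+1)}|\dot V|^2\,dt.$$

By (3.4), $\int\Gamma^2\,d\eta\lesssim\varepsilon$.

Put $K=\delta^{-1/5}$. Particles with $\Gamma>K$ have mass $O(\varepsilon K^{-2})=O(\delta^{2/5}\varepsilon)$, so their contribution is acceptable. For the other particles, $|V|\lesssim K$, and $V$ is $\frac12$-Hölder with constant $K$.

Let $E_i$ be the set of $(t,\xi)$ with $\Gamma(\xi)\le K$ and $(t,X(t))\in Q_{4r_i}(z_i)$. Let $\theta_i$ be the $\mu$-average of $\theta$ over $E_i$, with $\theta_i=0$ if $\mu(E_i)=0$. Let $n_i$ be the $\mu\otimes\mu$ measure of the pairs in $E_i\times E_i$ whose velocities differ by more than $\delta$.

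For all other pairs, the two values of $\theta$ differ by $O(K^3\delta)=O(\delta^{2/5})$, by (2.9). Since $n_i\le\mu(E_i)^2$, we have $n_i/\mu(E_i)\le\sqrt{n_i}$. Therefore

$$\int_{E_i}\psi_i^2|\theta-\theta_i|\,d\mu\lesssim\delta^{2/5}\int\psi_i^2\,d\mu+\sqrt{n_i}.\tag{4.11}$$

The first terms on the right sum to $O(\delta^{2/5}\varepsilon)$.

To estimate the $n_i$, fix a radius $r$. Consider a pair $(t,\xi),(s,\xi')$ counted in some $n_i$ with $r_i=r$. By symmetry we may assume $t\le s$. Then $s-t\le32r^2$, and both particles are present at time $t$. Since $Kr\lesssim\delta^{14/5}$, their positions and velocities at the common time $t$ satisfy

$$|X-X'|\le8r+CKr^2\le9r,\qquad|V-V'|\ge\delta-6Kr\ge\delta/2.$$

Each pair is counted a bounded number of times. Integrate first in $s$, then in $t$ using Lemma 2.3, and finally in $\xi$ and $\xi'$. This gives

$$\sum_{i:\,r_i=r}n_i\lesssim r^2\cdot K^2\delta^{-3}r\cdot\varepsilon^2.$$

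Summing over the $O(L)$ radii and using (4.9), we find

$$\sum_i\sqrt{n_i}\le\Big(\sum_ir_i^3\Big)^{1/2}\Big(\sum_i\frac{n_i}{r_i^3}\Big)^{1/2}\lesssim L^{1/2}K\delta^{-2}\varepsilon^{3/2}=L^{1/2}\delta^{14/5}\varepsilon.$$

With (4.11), this proves the lemma. ∎

### 4.4. Proof of Proposition 4.1

We decompose

$$\iiint\theta bf=\iiint\Big(1-\sum_i\psi_i^2\Big)\theta bf+\sum_i\theta_i\iiint\psi_i^2\,bf+\sum_i\iiint\psi_i^2(\theta-\theta_i)\,bf=:\mathrm I+\mathrm{II}+\mathrm{III}.$$

The weight in $\mathrm I$ is nonnegative and vanishes outside $\mathcal O$. Since $b\le a\cdot u$, Lemma 4.3 and (3.4) give

$$\mathrm I\le C\big(\delta^{1/2}+\kappa\big)\varepsilon.$$

For $\mathrm{II}$, we use $b\le a\cdot w+a\cdot U$ and $0\le\theta_i\le1$. By (4.10), (4.9), (3.2) and (3.4),

$$\mathrm{II}\le CL\delta^2\sum_ir_i^3+\iiint|a||U|f\le C(L\delta+\kappa)\,\varepsilon.$$

Finally, $\iiint|b|^{6/5}f\lesssim\varepsilon$ by Lemma 2.1 and (3.4). As $|\theta-\theta_i|^6\le|\theta-\theta_i|$, Hölder's inequality and Lemma 4.4 yield

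$$|\mathrm{III}|\lesssim\big(\delta^{2/5}\varepsilon\big)^{1/6}\varepsilon^{5/6}=\delta^{1/15}\varepsilon.$$

Since $\delta^{1/15}=\varepsilon^{1/150}$, the proof is complete. ∎

## 5. Bootstrap and complete sedimentation

We return to the original time variable.

### 5.1. Decay faster than any exponential

**Proposition 5.1.** *There is $c_3>0$ such that $m(t)\lesssim e^{-c_3t^2}$ for all $t\ge4t_*$.*

*Proof.* If $m$ vanishes at some time, it vanishes afterwards. So Lemma 2.2 and Proposition 4.1 give, at every good time $s$,

$$\int_{s+T-1}^{s+T}m(t)\,dt\lesssim\Big(m(s)^{1/150}+\|\nabla u(s)\|_2\Big)\,m(s)\lesssim e^{-2c_2s}\,m(s),$$

where $c_2=c_1/300$. At least half of $[s+T-1,s+T]$ consists of good times. After enlarging $C_*$, one of them, say $s'$, satisfies $m(s')\le e^{-c_2s}m(s)$.

Start from a good time $s_0\in[t_*,t_*+1]$ and iterate. We obtain good times $s_j$ with

$$j\le s_j\le t_*+1+jT,\qquad m(s_j)\le e^{-c_2j(j-1)/2}.$$

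If $t\ge4t_*$ and $C_*$ is large, the last index $j$ with $s_j\le t$ satisfies $j\ge t/(2T)\ge2$. Lemma 3.2, applied at $s_j$, gives $m(t)\lesssim m(s_j)\le e^{-c_3t^2}$. ∎

### 5.2. Decay of the Brinkman force

**Lemma 5.2.** *If $C_*$ is large enough, then $\|F(t)\|_2\le e^{-t}\big(1+\|\nabla u(t)\|_2\big)$ for almost every $t\ge4t_*$.*

*Proof.* By (1.4) with $k=3$ and by (3.1), for $s\ge t_*$,

$$\|F\|_{3/2}+\|(u\cdot\nabla)u\|_{3/2}\lesssim\|f\|_{L^\infty}^{1/3}M_3^{2/3}+\|f\|_{L^\infty}^{1/2}M_3^{1/2}\|u\|_6+\|\nabla u\|_2^2\lesssim e^{2s}\big(1+\mathcal D(s)\big).$$

By (3.5), the norm of $e^{-sA}\mathbb P:L^{3/2}\to L^{14}$ is $O(s^{-25/28})$, which is integrable near $s=0$. Duhamel's formula from time $t-2$ therefore gives

$$\int_{t-1}^t\|u(s)\|_{14}\,ds\lesssim e^{2t}.$$

For dyadic $R\ge2C_1$, let $E_R$ be the set of $\xi$ such that $\tau>t$ and $R\le\sup_{[t-1,t]}|V|<2R$. By (2.1), for $s\in[t-1,t]$,

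$$\int_{E_R}|u(s,X(s))|^{14}\,d\eta\lesssim e^{4t}R^3\,\|u(s)\|_{14}^{14}.$$

Take the $L^{14}(E_R,\eta)$ norm of (2.3) and use Minkowski's inequality. We obtain

$$R\,\eta(E_R)^{1/14}\lesssim(e^{4t}R^3)^{1/14}e^{2t},\qquad\text{that is,}\qquad\eta(E_R)\lesssim R^{-11}e^{32t}.$$

Summing over $R$ gives $M_{10}(t)\lesssim e^{32t}$. By Proposition 5.1,

$$M_5\le M_6\le M_2^{1/2}M_{10}^{1/2}\lesssim e^{16t-c_3t^2/2}.$$

Finally, (1.4) with $k=5$ and $k=6$ yields

$$\|F\|_2\lesssim\|f\|_{L^\infty}^{1/2}M_5^{1/2}+\|f\|_{L^\infty}^{2/3}M_6^{1/3}\|\nabla u\|_2.$$

The Gaussian factor dominates all the exponentials once $C_*$ is large. ∎

### 5.3. Proof of Theorem 1.4

Choose a good time $t_1\in[4t_*,4t_*+1]$. By Lemma 5.2 and (3.1), the quantity

$$\|\nabla u(t_1)\|_2^2+\int_{t_1}^\infty\|F\|_2^2\,dt$$

is as small as we wish. By Theorem A.1, $u$ is a strong solution on $[t_1,\infty)$, and we may assume

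$$\int_{t_1}^\infty\|u(t)\|_\infty^2\,dt\le1.$$

We can now run the exit argument of [E1, E2]. Suppose that a particle is still in $\Omega$ at time $t_1+1+T'$. By (2.3), its speed is at most $C_1+1$ at the times $t_1+1$ and $t_1+1+T'$. Integrating the vertical component of (2.2) between these two times gives

$$gT'\le d+2(C_1+1)+\sqrt{T'}.$$

Fix $T'=T'(\Omega,g)$ so large that this fails. Then $\tau\le t_1+1+T'$ for $\eta$-almost every particle. By (2.1), $f(t)=0$ for all $t\ge t_1+1+T'$.

Choose a good time $t_2\in[t_1+1+T',\,t_1+2+T']$. After $t_2$, the velocity $u$ solves the unforced Navier–Stokes equations with small $H^1$ datum. Theorem A.1 gives its smoothness and exponential decay on $[t_2+1,\infty)$. Since $t_2+1\le4t_*+4+T'\le C\log\Lambda_0$, the theorem follows. ∎

## Appendix A. Small strong solutions

We use the following classical result; see [He, So].

**Theorem A.1.** *There is $\kappa_*=\kappa_*(\Omega)>0$ with the following property. Let $U_0\in H^1_0\cap L^2_\sigma$ and $\Psi\in L^2(\mathbb R_+;L^2)$, and assume*

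$$\kappa:=\|\nabla U_0\|_2+\|\Psi\|_{L^2L^2}\le\kappa_*.$$

*Then the no-slip Navier–Stokes equations with datum $U_0$ and force $\Psi$ have a global solution $U$ with*

$$\|\nabla U\|_{L^\infty L^2}+\|U\|_{L^2H^2}\lesssim\kappa.$$

*Every weak solution with the same data that satisfies the energy inequality from the initial time coincides with $U$. If $\Psi=0$, then $U$ and its pressure are smooth on $(0,\infty)\times\overline\Omega$, and $\|U(t)\|_{C^k}\le C_ke^{-ct}$ for $t\ge1$.*

## Appendix B. A bound on the Stokes kernel

We use Fröhlich's weighted resolvent estimate for bounded $C^{1,1}$ domains [F]. For a Muckenhoupt weight $\omega\in\mathscr A_2(\mathbb R^3)$ and $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$, the function $\mathsf u=(\lambda+A)^{-1}\mathbb P\varphi$ satisfies

$$|\lambda|\,\|\mathsf u\|_{L^2_\omega}+\|\nabla^2\mathsf u\|_{L^2_\omega}\le C\|\varphi\|_{L^2_\omega}.\tag{B.1}$$

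The constant $C$ stays bounded when the $\mathscr A_2$ constant of $\omega$ does. Passing from weighted estimates to kernel bounds follows the idea of Davies' method [Dv].

**Lemma B.1.** *The operator $e^{-sA}\mathbb P$ has a kernel $G(s,x,x')$ satisfying (3.5).*

*Proof.* Write $\mathcal T_s=e^{-sA}\mathbb P$. The Dunford integral and (B.1) give

$$\|\mathcal T_s\varphi\|_{L^2_\omega}+s\,\|\nabla^2\mathcal T_s\varphi\|_{L^2_\omega}\lesssim\|\varphi\|_{L^2_\omega}.$$

Suppose that $\omega$ is comparable to $\omega(x)$ on $B(x,\sqrt s)$. Apply the rescaled embedding $H^2\subset L^\infty$ on a cone contained in $\Omega$, with vertex $x$ and height comparable to $\sqrt s$. This gives

$$|\mathcal T_s\varphi(x)|\lesssim s^{-3/4}\,\omega(x)^{-1/2}\,\|\varphi\|_{L^2_\omega}.$$

By duality, $\mathcal T_s$ has a kernel $G$, and

$$\big\|G(s,x,\cdot)\,\omega^{-1/2}\big\|_2\lesssim s^{-3/4}\,\omega(x)^{-1/2}.\tag{B.2}$$

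Given $x,x'\in\Omega$, choose

$$\omega(y)=\Big(1+\frac{|y-x|}{\sqrt s}\Big)^{-5/2}\Big(1+\frac{|y-x'|}{\sqrt s}\Big)^{5/2}.$$

This is a quotient of two $\mathscr A_1$ weights whose constants do not depend on $s,x,x'$. So $\omega$ and $1/\omega$ belong to $\mathscr A_2$ uniformly.

Apply (B.2) at $x$ with $\omega$, and at $x'$ with $1/\omega$. Since $\mathcal T_s$ is self-adjoint and $\mathcal T_{2s}=\mathcal T_s^2$, Cauchy–Schwarz gives

$$|G(2s,x,x')|\lesssim s^{-3/2}\Big(\frac{\omega(x')}{\omega(x)}\Big)^{1/2}=s^{-3/2}\Big(1+\frac{|x-x'|}{\sqrt s}\Big)^{-5/2}.$$

This is (3.5). ∎

## Appendix C. Proof of Proposition 1.5

We use a Leray-type regularization. Let $\mathcal J_n=e^{-A/n}\mathbb P$. This operator is self-adjoint, and it maps $L^1$ into smooth divergence-free fields that vanish on $\partial\Omega$. The family $(\mathcal J_n)$ is bounded on $H^1_0\cap L^2_\sigma$, and on $L^q$ for $1<q<\infty$.

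**The regularized problem.** Given $\bar u\in L^2(0,n;L^2_\sigma)$, let $f$ solve (1.1) with absorption and with velocity field $\mathcal J_n\bar u$. Let $u$ solve the linear no-slip problem

$$\partial_tu+(\mathcal J_n\bar u\cdot\nabla)u-\Delta u+\nabla p=\mathcal J_n\int f\,(v-\mathcal J_n\bar u)\,dv,\qquad\operatorname{div}u=0,\qquad u(0)=u_0.$$

Along trajectories, $\frac d{dt}|V|\le\|\mathcal J_n\bar u\|_\infty+g$. Hence

$$\|u(t)\|_2\le\|u_0\|_2+C_n\int_0^t(1+\|\bar u\|_2),$$

where $C_n$ depends on $n$ and on the data. The map $\bar u\mapsto u$ therefore preserves the closed convex set

$$\big\{\bar u:\ 1+\|\bar u(t)\|_2\le(1+\|u_0\|_2)\,e^{C_nt}\ \text{ for a.e. } t\big\}.$$

It is compact by the Aubin–Lions lemma, and continuous by uniqueness for the two linear problems. Schauder's theorem provides a fixed point $(u_n,f_n)$ on $[0,n]$. Write $F_n=\int f_n(v-\mathcal J_nu_n)\,dv$.

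**Uniform bounds.** We have $\int\mathcal J_nF_n\cdot u_n=\int F_n\cdot\mathcal J_nu_n$. So the energy equality for $u_n$, together with (2.8) for the field $\mathcal J_nu_n$, gives the bounds of Definition 1.2 uniformly in $n$. By (1.6), $F_n$ is bounded in $L^2_{\rm loc}L^{5/4}$. The convection term is bounded in $L^{3/2}_{\rm loc}L^{9/8}$.

Now apply the maximal regularity theorem of [GS] to $u_n-e^{-tA}u_0$. It shows that the pressures, normalized to have zero mean, are bounded in $L^{3/2}_{\rm loc}((0,\infty);W^{1,9/8})$. They are therefore bounded in $L^{3/2}_{\rm loc}((0,\infty)\times\overline\Omega)$.

**Passage to the limit.** Along a subsequence, locally in time, both $u_n$ and $\mathcal J_nu_n$ converge to some $u$, strongly in $L^2L^5\cap L^3_{t,x}$. Also $u_n\to u$ in $C_wL^2$, and $u_n(s)\to u(s)$ in $L^2$ for almost every $s$.

The $f_n$ converge weakly-$*$ to some $f$. By (1.4), their densities converge weakly-$*$ in $L^\infty L^{5/3}$, and their momenta in $L^\infty L^{5/4}$. It follows that $\mathcal J_nF_n\rightharpoonup\mathbb PF$ in $L^2L^{5/4}$.

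These convergences allow us to pass to the limit in the equations, and in the global and local energy equalities of $u_n$. By lower semicontinuity we obtain (1.5) and (1.7), with $\mathbb PF$ in place of $F$. Finally, $F-\mathbb PF=\nabla q$ with $q\in L^2_{\rm loc}W^{1,5/4}$. Adding $q$ to the pressure gives (1.2) and (1.7) as stated. ∎
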